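# TIME-UNIFORM DEVIATION ESTIMATES FOR PARTICLE FILTERING WITH SYSTEMATIC RESAMPLING

Claude

*Autonomous unpublished manuscript*

Let $(X_t,Y_t)$ be a state space model. A particle filter approximates the law of $X_t$ given the observations by $N$ weighted particles, which in practice are often renewed by systematic resampling. This scheme uses one random number per generation and can fail on a badly ordered input, so it has remained outside the stability theory of particle filters. We prove that the filter, run without sorting or shuffling, satisfies an exponential deviation inequality whenever the likelihoods are positive and bounded. For stable models the constants do not depend on time. Under the classical mixing condition alone, the $L^p$ error is of order $N^{-1/2}$ uniformly in time. Likelihood estimation and adaptive resampling are also treated.

## 1. Introduction.

*The state space model.* Let $(X_t)_{t\ge0}$ be a Markov chain on a Polish space, with initial law $a_0$ and transition kernels $a_t(x,dx')$, $t\ge1$. The observations $Y_t$ are independent given the chain, with densities $b_t(X_t,\cdot)$. We fix the observed values $y_t$ and put $g_t=b_t(\cdot,y_t)$.

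We regard $a_0$ as a kernel which ignores its starting point. The filter $m_t$, that is, the law of $X_t$ given $y_0,\ldots,y_t$, then satisfies

$$m_t(\psi)=\frac{m_{t-1}(L_t\psi)}{\kappa_t},\qquad L_t\psi=a_t(g_t\psi),\qquad \kappa_t=m_{t-1}(L_t1),$$

where $m_{-1}$ is arbitrary.

*Particle filtering with systematic resampling.* At time $0$, the particles $x_{1,0},\ldots,x_{N,0}$ are independent with law $a_0$. Given generation $t$, draw a single variable $U_t$, uniform on $[0,1)$, and set

$$G_{j,t}=\sum_{i\le j}g_t(x_{i,t}),\qquad T_t=G_{N,t},\qquad S_{j,t}=U_t+\frac{N}{T_t}G_{j,t},\qquad 0\le j\le N.$$

The children of particle $j$ are the indices $l$ such that

$$\lfloor S_{j-1,t}\rfloor<l\le\lfloor S_{j,t}\rfloor. \tag{1.1}$$

Each child $x_{l,t+1}$ is drawn independently from $a_{t+1}(x_{j,t},\cdot)$. As in the usual implementation, the children are stored in the order of their parents.

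Let $w_{j,t}=Ng_t(x_{j,t})/T_t$, and let $N_{j,t}$ be the number of children of particle $j$. The estimates of $m_t$ before and after resampling are

$$m_t^N=\frac1N\sum_{j=1}^Nw_{j,t}\delta_{x_{j,t}},\qquad \hat m_t^N=\frac1N\sum_{j=1}^NN_{j,t}\delta_{x_{j,t}}.$$

*Links with other resampling schemes.* Rule (1.1) comes from survey sampling [17]. It is known in genetic algorithms as stochastic universal sampling [1], and it entered filtering through [15, 2].

For multinomial resampling, errors of order $N^{-1/2}$ uniformly in time and exponential inequalities are classical [5, 7, 8]. A bound on the variance of the likelihood estimate is given in [3]. These results rest on the conditional independence of the selections. The recent theory of Del Moral and Gerber [6] extends to the stratified and residual schemes, which share this property.

Systematic resampling does not share it. Douc, Cappé and Moulines [9] point out that the scheme is often preferred although it lacks a complete analysis. They also give an ordering of the input for which its variance does not tend to zero. Gerber, Chopin and Whiteley [13] prove that it is inconsistent for some inputs and that its offspring numbers are not negatively associated. They recover consistency by sorting the particles or by changing the scheme. Chopin, Singh, Soto and Vihola [4] study a continuous time limit with $N$ fixed. Flenghi and Jourdain [11] study the fractional parts of the cumulated weights for one step of stratified resampling, when the law of the weights has an absolutely continuous component.

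This leaves open whether the algorithm (1.1) itself is accurate over long periods, or whether it may eventually arrange its own particles in a harmful order. We know of no earlier exponential or time-uniform error bound for it.

*The main results.* Suppose that the $g_t$ are positive and bounded. We prove that, for $\|\psi\|_\infty\le1$,

$$\mathbb P\big(|m_t^N(\psi)-m_t(\psi)|>x\big)\le 3Ne^{-Nx^2/C_t},$$

and that $\sup_tC_t<\infty$ for stable models. Under the mixing condition of the classical theory we obtain the optimal rate

$$\sup_{t\ge0}\|m_t^N(\psi)-m_t(\psi)\|_p\le C_pN^{-1/2},\qquad p\ge1.$$

No smoothness or nonlattice condition is imposed on the weights.

Our starting point is the method of Douc, Guillin and Najim [10]. They proceed generation by generation, separate the new sampling error from the inherited one, and replace the random normalization by a constant at a negligible exponential cost. Here, conditioning on the last generation is not enough (Proposition 5.2). We therefore split the resampling error itself over all past generations, and freeze all the normalizations in between. The descendants of a particle are consecutive, so their rounding errors telescope. Each generation then contributes the difference of a forward and a backward martingale in the particle index. This last device is reminiscent of the decomposition of Lyons and Zheng [16].

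Section 2 contains the assumptions and the basic estimate. The main theorems are stated and proved in Section 3. Section 4 deals with the likelihood and with adaptive resampling, and Section 5 with examples. Two auxiliary lemmas are proved in the appendices.

## 2. Notation, assumptions and preliminary estimates.

2.1. *Notation and assumptions.* Throughout, $N\ge2$. We write $\{x\}$ for the fractional part, $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$, and $\operatorname{osc}\psi=\sup\psi-\inf\psi$. Test functions are real, bounded and measurable. For $s\le t$, put

$$a_{s,t}=a_{s+1}\cdots a_t,\qquad L_{s,t}=L_{s+1}\cdots L_t,\qquad P_{s,t}\psi=\frac{L_{s,t}\psi}{L_{s,t}1}.$$

Multiplying $g_t$ by a constant changes neither the filter nor the algorithm, so a bounded likelihood may be normalized as follows.

ASSUMPTION A-0. For every $t\ge0$, $0<g_t\le1$.

ASSUMPTION A-1. Assumption A-0 holds, and there exist $K\ge1$ and $\rho\in(0,1)$ such that, for all $0\le s\le t$, $x$, $x'$ and $\psi$,

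$$L_t1(x)\ge K^{-1},\qquad L_{s,t}1(x)\le KL_{s,t}1(x'),$$

$$\max\big(\operatorname{osc}P_{s,t}\psi,\ \operatorname{osc}a_{s,t}\psi\big)\le K\rho^{t-s}\operatorname{osc}\psi.$$

ASSUMPTION A-2. There exist $\gamma\in(0,1/2]$ and probability measures $\nu_t$ such that, for all $t\ge0$ and $x$,

$$\gamma\nu_t\le a_t(x,\cdot)\le\gamma^{-1}\nu_t,\qquad \gamma\le g_t\le1.$$

REMARK 2.1. Assumption A-2 is the classical mixing condition. It implies Assumption A-1 with $K=\gamma^{-2}$ and $\rho=1-\gamma^2$. Indeed, $P_{s,t}$ is the product over $s<r\le t$ of the Markov kernels

$$a_r(x,dx')\,g_r(x')\,\frac{L_{r,t}1(x')}{L_{r-1,t}1(x)},$$

and each of these dominates $\gamma^2$ times a fixed probability measure. The other conditions are immediate.

Let $\mathcal F_t$ be generated by generations $0,\ldots,t$ and by $U_0,\ldots,U_t$. For $t<0$, $\mathcal F_t$ is trivial, and we put $\hat m^N_{-1}=m_{-1}$. Given $\mathcal F_{t-1}$, the $x_{j,t}$ are independent. Hoeffding's inequality therefore gives, also conditionally on $\mathcal F_{t-1}$,

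$$\Big\|\frac1N\sum_j(g_t\psi)(x_{j,t})-\hat m_{t-1}^N(L_t\psi)\Big\|_p\le C\|\psi\|_\infty\sqrt{p/N}. \tag{2.1}$$

The main object of the paper is the resampling error

$$D_t(\phi)=N\big(\hat m_t^N-m_t^N\big)(\phi)=-\sum_{j=1}^N\phi(x_{j,t})\big(\{S_{j,t}\}-\{S_{j-1,t}\}\big). \tag{2.2}$$

It has mean zero given generations $0,\ldots,t$.

As in [10], ratios are handled through the inequality

$$\Big|\frac uv-\frac{u'}{v'}\Big|\le\frac{|u-u'|+|u/v|\,|v-v'|}{v'},\qquad v,v'>0. \tag{2.3}$$

We also use Rosenthal's inequality [14]: for martingale differences $Z_i$ and $q\ge2$,

$$\mathbb E\max_n\Big|\sum_{i\le n}Z_i\Big|^q\le C_q\,\mathbb E\Big(\sum_i\mathbb E\big[|Z_i|^2\mid\text{past}\big]\Big)^{q/2}+C_q\sum_i\mathbb E|Z_i|^q. \tag{2.4}$$

2.2. *Two properties of the genealogy.* Fix $t$ and $\phi$. For $s\le t$, let $n_s(i)$ be the number of particles of generation $t$ which descend from the first $i$ particles of generation $s$. By (1.1), the descendants of particle $i$ have the indices $n_s(i-1)<j\le n_s(i)$.

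Put $\beta_s=\operatorname{osc}a_{s,t}\phi$, and define $\varepsilon_{i,s}\in[-1,1]$ by

$$\beta_s\varepsilon_{i,s}=a_{s,t}\phi(x_{i,s})-\mathbb E\big[a_{s,t}\phi(x_{i,s})\mid\mathcal F_{s-1}\big],$$

with $\varepsilon_{i,s}=0$ if $\beta_s=0$.

LEMMA 2.1. *For any complex numbers $z_0,\ldots,z_N$,*

$$\sum_{j=1}^N\phi(x_{j,t})(z_j-z_{j-1})=a_0(a_{0,t}\phi)(z_N-z_0)+\sum_{s=0}^t\beta_s\sum_{i=1}^N\varepsilon_{i,s}\big(z_{n_s(i)}-z_{n_s(i-1)}\big).$$

PROOF. Let $i_s$ be the ancestor in generation $s$ of particle $j$ of generation $t$. For $s\ge1$,

$$\beta_s\varepsilon_{i_s,s}=a_{s,t}\phi(x_{i_s,s})-a_{s-1,t}\phi(x_{i_{s-1},s-1}).$$

Hence $\phi(x_{j,t})=a_0(a_{0,t}\phi)+\sum_s\beta_s\varepsilon_{i_s,s}$. Multiply by $z_j-z_{j-1}$ and sum over $j$. For each $s$, the sum over the descendants of a given particle telescopes. $\square$

We now attach the randomness of the mutations to the family tree. Label the initial particles $1,\ldots,N$, and give the label $vk$ to the $k$th child of the particle labelled $v$. To every possible label attach an independent uniform variable. This variable generates the position of the particle from that of its parent.

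Fix $s\le t$ and put $\ell=t-s+1$. Let $\omega_i$ be the collection of variables attached to particle $i$ of generation $s$ and to all its possible descendants. Then $\omega_1,\ldots,\omega_N$ are independent, and they are independent of $\mathcal G=\mathcal F_{s-1}\vee\sigma(U_s,\ldots,U_t)$. Define

$$\mathcal G_i^+=\mathcal G\vee\sigma(\omega_j,\ j\le i),\qquad \mathcal G_i^-=\mathcal G\vee\sigma(\omega_j,\ j>i).$$

Since $\varepsilon_{i,s}$ depends only on $\mathcal F_{s-1}$ and $\omega_i$,

$$\mathbb E[\varepsilon_{i,s}\mid\mathcal G_{i-1}^+]=\mathbb E[\varepsilon_{i,s}\mid\mathcal G_i^-]=0. \tag{2.5}$$

Let $\Gamma_i=G_{n_s(i),t}$ be the total weight at time $t$ of the first $i$ families. The next lemma says that, once the normalizations are frozen, $\Gamma_i$ can be computed from the left and $T_t-\Gamma_i$ from the right.

For $\delta\in(0,1)$, let $\hat c_r$ be $\min(N/T_r,N)$ rounded down to a multiple of $\delta/N$. The vector $\hat c=(\hat c_s,\ldots,\hat c_t)$ takes at most $(2N^2/\delta)^\ell$ values. Let $\Omega_\delta$ be the event that, for all $s\le r\le t$, we have $T_r\ge1$ and every $S_{j,r}$ is at distance greater than $\delta$ from $\mathbb Z$.

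LEMMA 2.2. *Under Assumption* A-0,

$$\mathbb P\Big(\Omega_\delta^c,\ \min_{s\le r\le t}T_r\ge1\Big)\le2N\ell\delta. \tag{2.6}$$

*For each possible value $c$ of $\hat c$, there are $\mathcal G_i^\pm$-measurable variables $\Gamma_i^\pm(c)$ such that*

$$\Gamma_i=\Gamma_i^+(\hat c)=T_t-\Gamma_i^-(\hat c)\qquad\text{on }\Omega_\delta.$$

PROOF. The variable $U_r$ is independent of generation $r$. Thus each $\{S_{j,r}\}$ is uniform. Since $\{S_{N,r}\}=\{S_{0,r}\}$, a union bound gives (2.6).

Next,

$$S_{j,r}=U_r+\frac N{T_r}\sum_{l\le j}g_r(x_{l,r})=N+U_r-\frac N{T_r}\sum_{l>j}g_r(x_{l,r}). \tag{2.7}$$

On $\Omega_\delta$, replacing $N/T_r$ by $\hat c_r$ changes either expression by at most $\delta$. It therefore does not change its integer part.

Run the algorithm from generation $s$ on the first $i$ families only. Compute the offspring numbers from the first expression in (2.7), with $c_r$ in place of $N/T_r$. Let $\Gamma_i^+(c)$ be the sum of $g_t$ over the resulting generation $t$. It is $\mathcal G_i^+$-measurable. On $\Omega_\delta\cap\{\hat c=c\}$, induction on $r$ shows that this run reproduces the true descendants of the first $i$ particles.

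For $\Gamma_i^-(c)$, use the last $N-i$ families and the second expression in (2.7). The offspring number of a particle then involves only its own weight and the weights on its right, so the same induction applies. $\square$

2.3. *An exponential estimate for the resampling error.*

PROPOSITION 2.3. *There is a universal constant $C$ such that, under Assumption* A-0, *for all $p\ge1$, $t\ge0$ and $\phi$,*

$$\|D_t(\phi)\|_p\le\sum_{s=0}^t\operatorname{osc}(a_{s,t}\phi)\Big[C(t-s+1)\sqrt{N(p+\log N)}+N\sum_{r=s}^t\mathbb P(T_r<1)^{1/p}\Big].$$

PROOF. Apply Lemma 2.1 with $z_j=\{S_{j,t}\}$. As $z_N=z_0$, we get $D_t(\phi)=-\sum_s\beta_s\Delta_s$, where

$$\Delta_s=\sum_i\varepsilon_{i,s}\big(z_{n_s(i)}-z_{n_s(i-1)}\big),\qquad|\Delta_s|\le N.$$

Fix $s$ and $u\ge1$, and take $\delta=e^{-u}/(N\ell)$. By Lemma 2.2 and (2.7), on $\Omega_\delta$ the variable $\Delta_s$ differs by at most $2N\delta\le2$ from $M^-(\hat c)-M^+(\hat c)$, where

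$$M^+(c)=\sum_i\varepsilon_{i,s}\{U_t+c_t\Gamma_{i-1}^+(c)\},\qquad M^-(c)=\sum_i\varepsilon_{i,s}\{U_t-c_t\Gamma_i^-(c)\}.$$

Fix $c$. By (2.5), the terms of $M^+(c)$ are martingale differences when read from left to right. Those of $M^-(c)$ are martingale differences when read from right to left. All these terms are bounded by $1$, so Azuma's inequality gives

$$\mathbb P\big(|M^\pm(c)|>\lambda\big)\le2e^{-\lambda^2/(2N)}.$$

Choose $\lambda^2=2N\big(u+\ell\log(2N^2/\delta)\big)$, which is at most $C\ell^2N(u+\log N)$. Summing over $c$ and using (2.6), we obtain

$$\mathbb P\Big(|\Delta_s|>C\ell\sqrt{N(u+\log N)},\ \min_{s\le r\le t}T_r\ge1\Big)\le6e^{-u}.$$

Integration of this tail gives the first term in the bracket. The second term accounts for the event $\min_rT_r<1$. $\square$

## 3. The deviation estimates.

3.1. *The main theorems.*

THEOREM 3.1. *Assume that Assumption* A-0 *holds. For each $t$ there is a constant $C_t$ such that, for all $N$, $p\ge1$, $x>0$ and $\|\psi\|_\infty\le1$,*

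$$\|m_t^N(\psi)-m_t(\psi)\|_p\le C_t\sqrt{\frac{p+\log N}N}, \tag{3.1}$$

$$\mathbb P\big(|m_t^N(\psi)-m_t(\psi)|>x\big)\le3Ne^{-Nx^2/C_t}. \tag{3.2}$$

*Under Assumption* A-1, *the constant can be chosen to depend only on $K$ and $\rho$. The same bounds hold for $\hat m_t^N$.*

THEOREM 3.2. *Assume that Assumption* A-2 *holds. For each $p\ge1$ there is a constant $C$, depending only on $p$ and $\gamma$, such that, for all $N$ and $\|\psi\|_\infty\le1$,*

$$\sup_{t\ge0}\|m_t^N(\psi)-m_t(\psi)\|_p\le\frac C{\sqrt N}.$$

*The same bound holds for $\hat m_t^N$.*

REMARK 3.1 (Long runs and moderate deviations). Under Assumption A-1, inequality (3.2) shows that, with probability tending to one, the error stays below a fixed $x$ during the first $e^{Nx^2/(2C)}$ steps. It also gives a moderate deviation upper bound which is uniform in time: if $b_N^2/\log N\to\infty$, then

$$\limsup_{N\to\infty}\frac1{b_N^2}\log\sup_t\mathbb P\Big(\frac{\sqrt N}{b_N}|m_t^N(\psi)-m_t(\psi)|>x\Big)\le-\frac{x^2}C.$$

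REMARK 3.2 (Sharpness). The rate in Theorem 3.2 is optimal, since $m_0^N$ is an ordinary importance sampling estimate. We do not know whether the logarithm in (3.1) can be removed under Assumption A-0 or A-1 alone.

3.2. *Proof of Theorem* 3.1. Put $e_p=\sqrt{(p+\log N)/N}$. The errors are at most $2$, so we may suppose that $N$ is large.

Inequality (3.2) follows from (3.1) after enlarging the constant. Indeed, take $p=Nx^2/(eC_t)^2-\log N$. If $p\ge1$, Markov's inequality bounds the probability by $e^{-p}$. If $p<1$, then $3e^{-p}>1$.

*Fixed time.* Suppose that (3.1) holds for $\hat m_r^N$, $r<t$. By (2.1), for every $r\le t$,

$$\Big\|\frac1N\sum_j(g_r\psi)(x_{j,r})-m_{r-1}(L_r\psi)\Big\|_p\le C_te_p.$$

Together with (2.3), this proves (3.1) for $m_t^N$. With $\psi=1$ it reads $\|T_r/N-\kappa_r\|_p\le C_te_p$. Hence $\mathbb P(T_r<1)^{1/p}\le2C_te_p/\kappa_r$ when $N\ge2/\kappa_r$. Proposition 2.3 now gives (3.1) for $\hat m_t^N$, which completes the induction.

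*Uniformity in time.* Suppose that Assumption A-1 holds. The conditional mean of $T_r/N$ is at least $1/K$, so (2.1) gives $\mathbb P(T_r<1)^{1/p}\le C\sqrt{p/N}$. By Proposition 2.3,

$$d_p:=\sup_{s\ge0}\ \sup_{\|\phi\|_\infty\le1}\|D_s(\phi)\|_p\le CNe_p. \tag{3.3}$$

We propagate this bound by the telescoping argument of [7, 8]. Put

$$\Phi_{s,t}(\mu)(\psi)=\frac{\mu(L_{s,t}\psi)}{\mu(L_{s,t}1)},\qquad \bar m_s^N=\Phi_{s-1,s}(\hat m_{s-1}^N).$$

Then

$$\hat m_t^N-m_t=\sum_{s=0}^t\big[\Phi_{s,t}(\hat m_s^N)-\Phi_{s,t}(\bar m_s^N)\big].$$

By (2.1)–(2.3), for $\|\phi\|_\infty\le1$,

$$\|(\hat m_s^N-\bar m_s^N)(\phi)\|_p\le C\sqrt{p/N}+d_p/N.$$

Let $h=L_{s,t}1/\|L_{s,t}1\|_\infty$ and $f=P_{s,t}\psi-\inf P_{s,t}\psi$. These functions are deterministic, with $1/K\le h\le1$ and $\|f\|_\infty\le2K\rho^{t-s}$. By (2.3), for any probability measures $\mu$ and $\mu'$,

$$|\Phi_{s,t}(\mu)(\psi)-\Phi_{s,t}(\mu')(\psi)|\le K|(\mu-\mu')(hf)|+K\|f\|_\infty|(\mu-\mu')(h)|.$$

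Summing over $s$, we find

$$\sup_t\|\hat m_t^N(\psi)-m_t(\psi)\|_p\le C\big(\sqrt{p/N}+d_p/N\big). \tag{3.4}$$

By (2.2), the same holds for $m_t^N$. Now apply (3.3). $\square$

3.3. *Proof of Theorem* 3.2. In view of (3.4), it suffices to prove that

$$\|D_t(\phi)\|_p\le C\sqrt N,\qquad p\ge2,\quad\|\phi\|_\infty\le1. \tag{3.5}$$

In this subsection constants depend only on $p$ and $\gamma$, and $N$ is large. We put $q=2p$ and drop the index $t$ from $x_j$, $G_j$ and $T$.

The logarithm in Proposition 2.3 is the price of freezing the normalizations. The following lemma isolates that price in a drift term. It is a discrete form of the entropy bound for enlargements of filtrations [19].

LEMMA 3.3. *Let $\varepsilon_1,\ldots,\varepsilon_N$ be martingale differences for a filtration $(\mathcal G_i)$, with $|\varepsilon_i|\le1$. Let $\Lambda$ be any random variable with at most $n$ values, and put $\mu_i=\mathbb E[\varepsilon_i\mid\mathcal G_{i-1}\vee\sigma(\Lambda)]$. Then*

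$$\mathbb E\exp\Big(\frac18\sum_i\mu_i^2\Big)\le\sqrt n.$$

The proof is in Appendix A. We shall see that the fluctuations of $T$ average this drift out, unless the weights are almost constant. That case is treated directly.

STEP 1. *Fourier expansion.* Split the sum (2.2) at $\lfloor N/2\rfloor$. Let $I=(j_0,j_1]$ be either half, and let $D_I$ be the corresponding sum. Put $\mathbf e(x)=e^{2\pi\mathrm ix}$ and

$$A(\xi)=\sum_{j\in I}\phi(x_j)\big(\mathbf e(\xi G_j)-\mathbf e(\xi G_{j-1})\big).$$

For fixed $\xi$, the modulus $|A(\xi)|=|A(-\xi)|$ depends only on the particles with index in $I$.

As a function of $U_t$, the sum $D_I$ has mean zero and Fourier coefficients $A(kN/T)/(2\pi\mathrm ik)$, $k\ne0$. Let $p'=p/(p-1)$. The Hausdorff–Young inequality $\|F\|_{L^p[0,1]}\le\|\hat F\|_{\ell^{p'}}$ and Minkowski's inequality give

$$\|D_I\|_p^{p'}\le C\sum_{k\ge1}k^{-p'}\|A(kN/T)\|_p^{p'}.$$

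Since $p'(1-1/q)>1$, it is enough to show that

$$\|A(kN/T)\|_p\le Ck^{1/q}\sqrt N,\qquad k\ge1. \tag{3.6}$$

STEP 2. *Martingales and drifts.* Let $\Xi$ be a random variable with at most $N^{p+3}$ values, and let $\xi$ be a real function of $\Xi$. Apply Lemma 2.1 with $z_j=\mathbf e(\xi G_{(j\vee j_0)\wedge j_1})$. This gives

$$|A(\xi)|\le2+C\sum_{s=0}^t\rho^{t-s}|A_s(\xi)|,\qquad A_s(\xi)=\sum_i\varepsilon_{i,s}\big(z_{n_s(i)}-z_{n_s(i-1)}\big). \tag{3.7}$$

Fix $s$, and let $I_s$ be the set of $i$ with $j_0\le n_s(i-1)$ and $n_s(i)\le j_1$. It is an interval which does not depend on $\xi$. At most two indices outside $I_s$ contribute to $A_s(\xi)$.

Use Lemma 2.2 with $\delta=N^{-q-1}/\ell$. Since $T_r\ge\gamma N\ge1$, we have $\mathbb P(\Omega_\delta^c)\le2N^{-q}$. Put $\Lambda=(\hat c,\Xi)$ and

$$\mu_i^+=\mathbb E[\varepsilon_{i,s}\mid\mathcal G_{i-1}^+\vee\sigma(\Lambda)],\qquad\mu_i^-=\mathbb E[\varepsilon_{i,s}\mid\mathcal G_i^-\vee\sigma(\Lambda)],\qquad\Sigma^\pm=\sum_i(\mu_i^\pm)^2.$$

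The logarithm of the number of values of $\Lambda$ is at most $C\ell^2\log N$. Lemma 3.3, applied in both directions, gives

$$\|\Sigma^\pm\|_p\le C\ell^2\log N. \tag{3.8}$$

For the enlarged filtrations, the variables

$$(\varepsilon_{i,s}-\mu_i^+)\,\mathbf e\big(\xi\Gamma_{i-1}^+(\hat c)\big)\qquad\text{and}\qquad(\varepsilon_{i,s}-\mu_i^-)\,\mathbf e\big(-\xi\Gamma_i^-(\hat c)\big)$$

are forward and backward martingale differences, respectively. They are bounded by $2$. By (2.4), the maximal modulus of their sums over intervals has $L^q$ norm at most $C\sqrt N$.

On $\Omega_\delta$ we have $\Gamma_{i-1}=\Gamma_{i-1}^+(\hat c)$ and $\mathbf e(\xi\Gamma_i)=\mathbf e(\xi T)\,\mathbf e(-\xi\Gamma_i^-(\hat c))$. Off $\Omega_\delta$ we use $|A_s|\le2N$. It follows that

$$|A_s(\xi)|\le H_s(\xi)+|R_s^+(\xi)|+|R_s^-(\xi)|,\qquad\|H_s(\xi)\|_q\le C\sqrt N, \tag{3.9}$$

where the drifts are

$$R_s^+(\xi)=\sum_{i\in I_s}\mu_i^+\mathbf e(\xi\Gamma_{i-1}),\qquad R_s^-(\xi)=\sum_{i\in I_s}\mu_i^-\mathbf e(\xi\Gamma_i).$$

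Since $|R_s^\pm|^2\le N\Sigma^\pm$, relations (3.7)–(3.9) yield

$$\|A(\xi)\|_q\le C\sqrt{N\log N}. \tag{3.10}$$

This settles the high frequencies. For $N^{1/10}<k\le N^p$, take for $\xi=\Xi$ the number $kN/T$ rounded to a multiple of $N^{-2}$. As $|A'|\le4\pi N^2$, (3.10) implies (3.6). For $k>N^p$, (3.6) follows from $|A|\le2N$. From now on, $k\le N^{1/10}$.

STEP 3. *Averaging over the last normalization.* Define the $\mathcal F_{t-1}$-measurable quantities

$$\tau=\big\lceil\mathbb E[T\mid\mathcal F_{t-1}]\big\rceil,\qquad\sigma=1+\big\lfloor\operatorname{Var}(T\mid\mathcal F_{t-1})^{1/2}\big\rfloor,\qquad\xi_v=\frac{kN}\tau+\frac{k\sigma v}N,\quad v\in\mathbb R.$$

Let $\varpi(dv)=dv/(\pi(1+v^2))$. We claim that

$$\mathbb E|A(kN/T)|^p\le C\Big(k\,\mathbb E\int|A(\xi_v)|^q\,\varpi(dv)\Big)^{1/2}. \tag{3.11}$$

Put $\zeta=N(kN/T-kN/\tau)$. Both $T$ and $\tau$ lie in $[\gamma N,N]$, so $\mathbb E[\zeta^2\mid\mathcal F_{t-1}]\le Ck^2\sigma^2$.

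Let $\mathcal H=\mathcal F_{t-1}\vee\sigma(x_j,\ j\in I)$. Assumption A-2 implies that, for every bounded complex function $F$,

$$\gamma\operatorname{Var}_{\nu_t}F\le\operatorname{Var}\big(F(x_j)\mid\mathcal F_{t-1}\big)\le\gamma^{-1}\operatorname{Var}_{\nu_t}F. \tag{3.12}$$

Thus the particles outside $I$ carry a fixed proportion of the conditional variance of $T$. By the Berry–Esseen theorem, a sum of independent $[0,1]$-valued variables with total variance $b^2$ falls in any unit interval with probability at most $C/b$. Hence, given $\mathcal H$, the variable $T$ falls in any unit interval with probability at most $C/\sigma$. The same is true of $\zeta$, because $|d\zeta/dT|\ge1$.

Fix a Schwartz function $h$ such that $\int h(y)\mathbf e(\theta y)\,dy=1$ for $0\le\theta\le1$. Since $0\le G_j\le N$,

$$A(\xi)=\int h(y)A(\xi+y/N)\,dy.$$

Let $Y$ be independent of everything else, with density proportional to $|h|$, and put $V=(\zeta+Y)/(k\sigma)$. Then $\xi_V=kN/T+Y/N$ and $\mathbb EV^2\le C$. Given $\mathcal H$, the density of $\zeta+Y$ is at most $C/\sigma$, so that of $V$ is at most $Ck$. By the Jensen and Cauchy–Schwarz inequalities,

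$$\mathbb E|A(kN/T)|^p\le C\,\mathbb E|A(\xi_V)|^p\le C\Big(\mathbb E\frac{|A(\xi_V)|^q}{1+V^2}\Big)^{1/2}.$$

The function $v\mapsto|A(\xi_v)|$ is $\mathcal H$-measurable, and (3.11) follows.

It remains to prove that

$$\mathbb E\int|A(\xi_v)|^q\,\varpi(dv)\le CN^p. \tag{3.13}$$

We apply Step 2 with $\Xi=(\tau,\sigma)$. The $\mu_i^\pm$ then do not depend on $v$.

STEP 4. *The event $\sigma>N^{1/10}$.* We use a mean value estimate of large sieve type (compare [12]).

Every normalized weight is at least $\gamma$. Hence $n$ consecutive particles have at least $\gamma n-1$ children. Iterating, and using $\gamma\le1/2$ and $g_t\ge\gamma$, we get

$$|\Gamma_i-\Gamma_j|\ge\gamma^\ell|i-j|-1.$$

Recall that $\int\mathbf e(\theta v)\,\varpi(dv)=e^{-2\pi|\theta|}$. On the event $\sigma>N^{1/10}$, we therefore have

$$\int|R_s^\pm(\xi_v)|^2\varpi(dv)\le C\sum_{i,j}|\mu_i^\pm\mu_j^\pm|\exp\big(-N^{-9/10}\gamma^\ell|i-j|\big)\le CN\Sigma^\pm\min\big(1,N^{-1/10}\gamma^{-\ell}\big).$$

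The last inequality bounds the quadratic form by its largest row sum.

Choose $\alpha\in(0,1/q]$ such that $\rho\gamma^{-\alpha}<1$. Using $|R_s^\pm|^2\le N\Sigma^\pm$ and (3.8), we obtain

$$\Big(\mathbb E\,1_{\{\sigma>N^{1/10}\}}\int|R_s^\pm(\xi_v)|^q\varpi(dv)\Big)^{1/q}\le C\ell\sqrt{N\log N}\,N^{-\alpha/10}\gamma^{-\alpha\ell}\le C\ell\gamma^{-\alpha\ell}\sqrt N.$$

Insert this in (3.9) and sum over $s$ in (3.7). The event $\sigma>N^{1/10}$ contributes at most $CN^p$ to (3.13).

STEP 5. *The event $\sigma\le N^{1/10}$.* By (3.10), the range $|v|>N^{1/10}$ contributes at most $C(N\log N)^pN^{-1/10}\le CN^p$. The remaining range is covered by the next lemma, which is proved in Appendix B.

LEMMA 3.4. *If $k$, $\sigma$ and $|v|$ are at most $N^{1/10}$, then $\mathbb E\big[|A(\xi_v)|^q\mid\mathcal F_{t-1}\big]\le CN^p$.*

This proves (3.13). Inequality (3.11) then gives (3.6), and the theorem follows. $\square$

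REMARK 3.3 (Forgetting the order). Let $0\le r<t$ with $N\rho^{t-r}\le1$. The bounds (3.3) and (3.5) on $D_t(\phi)$ then also hold conditionally on $\mathcal F_r$, under their respective assumptions.

To see this, stop the telescoping in Lemma 2.1 at generation $r$. Besides the terms with $s>r$ and a bounded multiple of $z_N-z_0$, this leaves a remainder of modulus at most

$$2N\max_j|z_j|\operatorname{osc}a_{r,t}\phi\le4K.$$

Every other step of the proofs is valid under $\mathbb P(\cdot\mid\mathcal F_r)$. Thus any ordering of the particles becomes harmless after $O(\log N)$ generations.

## 4. Extensions.

4.1. *The likelihood estimate.* Up to the known factors used to normalize the $g_s$, the likelihood of $y_0,\ldots,y_t$ is $Z_t=\prod_{s=0}^t\kappa_s$. Its particle estimate is $Z_t^N=\prod_{s=0}^t(T_s/N)$. Under Assumption A-2, the next result shows that a number of particles proportional to $t$ keeps its relative variance bounded, as was proved for multinomial resampling in [3].

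THEOREM 4.1. *Put $r_N=N^{-1}\log N$ under Assumption* A-1, *and $r_N=N^{-1}$ under Assumption* A-2. *Then $\mathbb EZ_t^N=Z_t$ and*

$$\operatorname{Var}(Z_t^N/Z_t)\le e^{C(t+1)r_N}-1,$$

*where $C$ depends only on the constants in the assumption.*

PROOF. Put $h_s=L_{s,t}1$, $M_s=Z_s^N\hat m_s^N(h_s)$ and $M_{-1}=Z_t$. Then $M_t=Z_t^N$ and $M_s=M_{s-1}(1+\zeta_s)$, where

$$\zeta_s=\frac{N^{-1}\sum_j(g_sh_s)(x_{j,s})-\hat m_{s-1}^N(L_sh_s)+N^{-2}T_sD_s(h_s)}{\hat m_{s-1}^N(L_sh_s)}.$$

The denominator is at least $\|h_s\|_\infty/K^2$. Thus the $\zeta_s$ are uniformly bounded martingale differences. This proves unbiasedness, and it proves the variance bound for bounded $N$.

Let $V_s=\mathbb E[\zeta_s^2\mid\mathcal F_{s-1}]$. By boundedness, $\mathbb E[e^{4\zeta_s}\mid\mathcal F_{s-1}]\le e^{BV_s}$ for some constant $B$. The Cauchy–Schwarz inequality gives

$$\mathbb E(Z_t^N/Z_t)^2\le\mathbb Ee^{2\sum_s\zeta_s}\le\big(\mathbb Ee^{B\sum_sV_s}\big)^{1/2}.$$

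Let $J=\lceil\log N/\log(1/\rho)\rceil$. By (2.1) and Remark 3.3,

$$\mathbb E[\zeta_s^2\mid\mathcal F_{s-J}]\le Cr_N,\qquad\mathbb E[\zeta_s^{2n}\mid\mathcal F_{s-J}]\le\Big(\frac{Cn\log N}N\Big)^n,\quad n\ge2.$$

For $s<J$ these are the unconditional bounds. By Jensen's inequality and the exponential series, for large $N$,

$$\mathbb E[e^{BJV_s}\mid\mathcal F_{s-J}]\le1+CJr_N+\sum_{n\ge2}\Big(\frac{C\log^2N}N\Big)^n\le e^{C'Jr_N}.$$

Split $\{0,\ldots,t\}$ into its residue classes modulo $J$, and iterate this bound within each class. Hölder's inequality with $J$ factors then gives $\mathbb Ee^{B\sum_sV_s}\le e^{C'(t+1)r_N}$. $\square$

4.2. *Adaptive resampling.* One often resamples only when the effective sample size falls below $\vartheta N$, for some $\vartheta\in(0,1]$. See [18] for the stability of this rule with multinomial selection.

Each particle now carries a weight $W_{j,t}$, with $W_{j,0}=1$. In the definitions of Section 1, $g_t(x_{j,t})$ is replaced by $W_{j,t}g_t(x_{j,t})$. If $\sum_jw_{j,t}^2>N/\vartheta$, we apply (1.1) and give every child the weight $1$. Otherwise each particle has exactly one child, $W_{j,t+1}=w_{j,t}$, and $\hat m_t^N=m_t^N$.

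THEOREM 4.2. *Theorem* 3.1 *holds for the adaptive algorithm, with constants which also depend on $\vartheta$.*

PROOF. We always have $\sum_jW_{j,t}=N$ and $\sum_jW_{j,t}^2\le N/\vartheta$. Hence $T_t\le N$, and the weighted form of (2.1) holds with $C/\sqrt\vartheta$ in place of $C$. The resampling error is either zero or the last sum in (2.2). Descendants are still consecutive, so Lemma 2.1 is unchanged.

In Lemma 2.2, round to multiples of $\delta/(N\ell)$, and include in $\hat c$ the decisions to resample at times $s,\ldots,t$. Then $\hat c$ has at most $(4N^2\ell/\delta)^\ell$ values.

A normalized weight $w_{j,r}$ is a product of at most $\ell$ factors $N/T_{r'}\ge1$, of likelihoods along its ancestral line, and possibly of one $\mathcal F_{s-1}$-measurable weight $W_{i,s}$. On $\Omega_\delta$, rounding therefore changes it by a relative amount of at most $\delta/N$. Every partial sum of normalized weights changes by at most $\delta$.

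Consequently the runs from the left and from the right again reproduce the genealogy, and they give $\{S_{n_s(i),t}\}$ to within $\delta$. The proofs of Proposition 2.3 and Theorem 3.1 now apply as written. $\square$

## 5. Examples.

*Models with a bounded likelihood.* Let the signal be any Markov chain. If $Y_t=F_t(X_t)+\eta_t$, where $\eta_t$ has a positive bounded density, then Assumption A-0 holds after normalization. It also holds for the stochastic volatility model $Y_t=e^{X_t}\eta_t$ with Gaussian $\eta_t$, provided that no observation is zero.

In both cases, (3.2) and the Borel–Cantelli lemma show that, at every fixed time, the error is almost surely $O(\sqrt{\log N/N})$.

*A nonlinear model with Laplace noise.* Consider

$$X_{t+1}=f_t(X_t)+\eta'_t,\qquad Y_t=F_t(X_t)+\eta_t,$$

where the noises are independent with density $\frac12e^{-|x|}$.

PROPOSITION 5.1. *If $|f_t|\le B$ and $|F_t|\le B$ for all $t$, then Assumption* A-2 *holds with $\gamma=\min(e^{-2B},1/2)$, whatever the observations.*

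PROOF. Take $\nu_0=a_0$, and for $t\ge1$ let $\nu_t$ be the law of the noise. The density of $a_t(x,\cdot)$ with respect to $\nu_t$ lies between $e^{-B}$ and $e^B$. Moreover $g_t(x)\ge e^{-2B}g_t(x')$ for all $x$ and $x'$. $\square$

*A resonant two-state model.* Let the state space be $\{0,1\}$, with $a_t(x,\{x\})=3/4$ for $t\ge1$, $g_t(0)=1/3$ and $g_t(1)=1$. Assumption A-2 holds, so all our results apply. Yet the resampling error cannot be bounded by conditioning on the previous generation alone. The following is a noisy version of the alternating example of [9].

PROPOSITION 5.2. *Let $N\ge256$ be even, $t\ge1$ and $\phi(x)=x$. On the event that the parents of $x_{1,t},\ldots,x_{N,t}$ are in the states $1,0,1,0,\ldots$,*

$$\mathbb P\big(|D_t(\phi)|\ge N/16\mid\mathcal F_{t-1}\big)\ge\frac1{3\sqrt N}.$$

PROOF. Let $O$ be the number of ones at odd indices, and $O'$ the number of zeros at even indices. Conditionally on $\mathcal F_{t-1}$, they are independent binomial variables with parameters $N/2$ and $3/4$.

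If $O=O'$, then $w_{j,t}=1/2+x_{j,t}$. The differences $N_{j,t}-w_{j,t}$ then alternate between $1/2$ and $-1/2$, and $|D_t(\phi)|=|O-N/4|$. This is at least $N/16$ when $|O-3N/8|\le\sqrt N$. By the Cauchy–Schwarz and Chebyshev inequalities,

$$\mathbb P\big(O=O',\ |O-3N/8|\le\sqrt N\mid\mathcal F_{t-1}\big)\ge\frac{(29/32)^2}{2\sqrt N+1}\ge\frac1{3\sqrt N}.\qquad\square$$

## APPENDIX A

PROOF OF LEMMA 3.3. Since $\Lambda$ has finitely many values, we can write $\mu_i=\mu_i(\Lambda)$, where each $\mu_i(\lambda)$ is $\mathcal G_{i-1}$-measurable and bounded by $1$. Put

$$F(\lambda)=\exp\Big(\frac12\sum_i\mu_i(\lambda)\varepsilon_i-\frac18\sum_i\mu_i(\lambda)^2\Big),$$

$$F'=\exp\Big(-\frac12\sum_i\mu_i(\varepsilon_i-\mu_i)-\frac18\sum_i\mu_i^2\Big).$$

Hoeffding's lemma states that $\mathbb Ee^{\theta(\varepsilon-\mathbb E\varepsilon)}\le e^{\theta^2/2}$ when $|\varepsilon|\le1$. Applied successively in the filtration $(\mathcal G_i)$, it gives $\mathbb EF(\lambda)\le1$ for each $\lambda$. Hence $\mathbb EF(\Lambda)\le n$. Applied in the enlarged filtration, it gives $\mathbb EF'\le1$.

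Finally, $F(\Lambda)F'=\exp(\frac14\sum_i\mu_i^2)$, and $\mathbb E\sqrt{F(\Lambda)F'}\le\sqrt n$ by the Cauchy–Schwarz inequality. $\square$

## APPENDIX B

PROOF OF LEMMA 3.4. All expectations are conditional on $\mathcal F_{t-1}$. Write $\xi=\xi_v$, $\nu=\nu_t$, $g=g_t$ and $g_j=g(x_j)$, and put

$$\eta=\operatorname{Var}_\nu\mathbf e(\xi g)+\frac1N.$$

STEP 1. *The increments of the phase are small.* We have $|\xi-kN/\tau|\le N^{-7/10}$. Hence

$$|\xi|\le Ck,\qquad|\xi\,\mathbb ET/N-k|\le CN^{-1/2}. \tag{B.1}$$

Put $y=\xi(g-\nu(g))$. By (3.12), $\gamma N\operatorname{Var}_\nu g\le\sigma^2$. Therefore $\nu(y^2)\le CN^{-3/5}\le C\sqrt\eta$.

From $|\mathbf e(y)-1-2\pi\mathrm iy|\le2\pi^2y^2$ and $\nu(y)=0$, we get

$$2\pi|y|\le|\mathbf e(y)-\nu(\mathbf e(y))|+2\pi^2\big(y^2+\nu(y^2)\big).$$

Thus $\nu(|y|)\le C\sqrt\eta$. By Assumption A-2, $\mathbb E|\xi g_j-\xi\nu(g)|\le C\sqrt\eta$ for every $j$. Averaging over $j$ gives $|\xi\,\mathbb ET/N-\xi\nu(g)|\le C\sqrt\eta$. Together with (B.1), this yields

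$$\mathbb E|\mathbf e(\xi g_j)-1|\le2\pi\,\mathbb E|\xi g_j-k|\le C\sqrt\eta. \tag{B.2}$$

STEP 2. *A martingale decomposition.* Let $\chi_j=\mathbb E\,\mathbf e(\xi g_j)$. By (3.12),

$$\gamma(\eta-1/N)\le1-|\chi_j|^2\le\eta/\gamma. \tag{B.3}$$

A product of $n\le N$ of the $\chi_j$ therefore has modulus at most $2e^{-\gamma\eta n/2}$.

Put $B_j=\phi(x_j)(\mathbf e(\xi g_j)-1)$ and

$$u_j=\sum_{j<l\le j_1}\mathbb EB_l\prod_{j<r<l}\chi_r,\qquad j_0\le j\le j_1.$$

By (B.2), $|u_j|\le C\eta^{-1/2}\le C\sqrt N$. Moreover $u_{j_1}=0$ and $u_{j-1}=\mathbb EB_j+\chi_ju_j$. Consequently,

$$A(\xi)=\mathbf e(\xi G_{j_0})u_{j_0}+\sum_{j\in I}\mathbf e(\xi G_{j-1})Q_j,\qquad Q_j=B_j-\mathbb EB_j+u_j\big(\mathbf e(\xi g_j)-\chi_j\big).$$

The $Q_j$ are independent and centered, so the sum is a martingale. By (B.3), $\mathbb E|Q_j|^2\le C$. Since $|Q_j|\le C\sqrt N$, we also have $\mathbb E|Q_j|^q\le CN^{p-1}$. Rosenthal's inequality (2.4) gives $\mathbb E|A(\xi)|^q\le CN^p$. $\square$
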